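\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,amsfonts,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{conj}{Conjecture}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{exa}{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{MDS codes over the smallest fields with constrained generator matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The GM-MDS theorem realises every zero pattern satisfying the MDS condition by an $[n,k]$ Reed-Solomon code over any field of size at least $n+k-1$.
We show that if the condition holds with a slack of order $k^{2/3}(\ln k)^{1/3}$, then \emph{every} $[n,k]$ MDS code realises the pattern once its coordinates are reordered.
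Field size $n-1$ is therefore enough for such patterns, at every rate.
Without any slack, we show that a pattern with $m$ distinct rows is realised by a Reed-Solomon code over every finite field of size at least $n+c_m$, where $c_m$ depends on neither $n$ nor $k$.
\end{abstract}

\section{Introduction}

A $k\times n$ matrix with $k\leqslant n$ is \emph{MDS} if any $k$ of its columns are linearly independent, and its row space is then an \emph{$[n,k]$ MDS code}.
Extended Reed-Solomon codes provide such codes over $\F_q$ whenever $q\geqslant n-1$.
In several applications (see \cite{DSY,HHYD}) each code symbol may depend on only some of the message symbols, so the generator matrix has to vanish in prescribed positions.
This paper is about how much these zeros cost in field size.

We write $[n]=\{1,\dots,n\}$ and $x^+=\max(x,0)$, and $K$ is always a field.
A \emph{set system} is a list $\mathcal S=(S_1,\dots,S_k)$ of subsets of $[n]$, where $k\leqslant n$ and repetitions are allowed.
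We put $S_I=\bigcap_{i\in I}S_i$.
A linear code $C\subseteq K^n$ \emph{realises} $\mathcal S$ if it contains linearly independent words $\mathbf c_1,\dots,\mathbf c_k$ such that $\mathbf c_i$ vanishes on $S_i$.
When $\dim C=k$, these words are the rows of a generator matrix.

\begin{dfn}[MDS condition with slack]
A set system $\mathcal S=(S_1,\dots,S_k)$ satisfies the MDS condition with slack $\sigma\geqslant0$ if
$$
|I|+|S_I|\leqslant k-\sigma
$$
for all nonempty $I\subseteq[k]$ such that $S_I\neq\emptyset$.
The case $\sigma=0$ is the usual MDS condition.
\end{dfn}

An $[n,k]$ MDS code can realise $\mathcal S$ only if the MDS condition holds.
Dau, Song and Yuen~\cite{DSY} conjectured the following converse, which is due to Lovett~\cite{Lov} and to Yildiz and Hassibi~\cite{YH}.

\begin{theorem}[GM-MDS theorem]\label{gmmds}
If $\mathcal S$ satisfies the MDS condition and $q\geqslant n+k-1$, then some $[n,k]$ Reed-Solomon code over $\F_q$ realises $\mathcal S$.
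\end{theorem}

At constant rate, this field is larger than the unconstrained one by a constant factor.
Smaller fields have been obtained for special systems.
Greaves and Syatriadi~\cite{GS} reach $q\geqslant n$ or $q\geqslant n+1$ for two triangular families, for which the relevant determinant is a product of differences of evaluation points.
Chen and Zhang~\cite{CZ} extend this to recursively separable systems.
Song and Cai~\cite{SC} construct sparse and balanced generator matrices for $q\geqslant n+\lceil k(k-1)/n\rceil$.
Halbawi, Ho, Yao and Duursma~\cite{HHYD} reach $q\geqslant n+1$ for the systems arising from networks with at most three sources.
Slack also appears in the work on randomly punctured codes~\cite{AGL,BDGZ}, which treats all systems with boundedly many distinct sets at once, but selects its coordinates from a much longer code.

Our first main result (Theorem~\ref{main1}) asks for no structure in $\mathcal S$.
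If the MDS condition holds with slack about $20k^{2/3}(\ln k)^{1/3}$, then every $[n,k]$ MDS code realises $\mathcal S$ after almost any permutation of its coordinates.
In particular $q\geqslant n-1$ suffices.
It follows that an arbitrary support constraint can be met, to within $o(n)$ of the best possible distance, over every field of size at least $n-1$.
There is a similar statement over fields of constant size (Corollary~\ref{ag}).
The proof does not use Theorem~\ref{gmmds}.

Our second main result (Theorem~\ref{main2}) asks for no slack.
If $\mathcal S$ has at most $m$ distinct sets, then $n+k-1$ in Theorem~\ref{gmmds} can be replaced by $n+m^{9m^2}$.
This carries the result of~\cite{HHYD} from three sources to any fixed number, with a larger additive constant.

We estimate ranks under a random permutation in Section~\ref{sec:ranks} and deduce the first result in Section~\ref{sec:main}.
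In Section~\ref{sec:conj} we state the conjecture that $q\geqslant n+O(1)$ is always enough.
We do not prove it in general; the second result, proved in Section~\ref{sec:few}, is a special case.
Both results are of asymptotic interest, and we have not tried to optimise their constants.

\section{Ranks under a random permutation}\label{sec:ranks}

In this section we show that randomly placed zeros behave in any MDS code almost as they do in a generic one.
The idea is to compare them with random erasures, for which the MDS property gives an exact answer.

Until Proposition~\ref{rank}, the field $K$ is infinite.
A matrix with $b$ rows is \emph{in general position} if every set of at most $b$ of its columns is linearly independent; it may have fewer than $b$ columns.
Since $K$ is infinite, such matrices exist in all sizes, and a row can always be appended so as to preserve general position.

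Let $V$ be a $K$-vector space of dimension $u\geqslant1$, and let $\mathcal V=(V_1,\dots,V_n)$ be a list of subspaces.
For a subspace $U\subseteq V$ put
$$
h(U)=\sum_{j=1}^n\dim(U\cap V_j),\qquad\text{and let}\qquad
\mu(\mathcal V)=\max_{U\neq0}\frac{h(U)}{\dim U}\leqslant n.
$$
This ratio is familiar from subspace designs and discrete Brascamp-Lieb inequalities (see~\cite{BCDZ}).
Given a matrix $G$ with columns $\mathbf g_1,\dots,\mathbf g_n\in K^b$, let $\nu_G(\mathcal V)$ be the dimension of the kernel of
\begin{equation}\label{map}
V_1\oplus\dots\oplus V_n\to V\otimes K^b,\qquad
(v_1,\dots,v_n)\mapsto\sum_j v_j\otimes\mathbf g_j.
\end{equation}
The map sends $\bigoplus_j(U\cap V_j)$ into $U\otimes K^b$, and hence
\begin{equation}\label{lower}
\nu_G(\mathcal V)\geqslant(\mu(\mathcal V)-b)^+.
\end{equation}
If $G$ is in general position, $X$ of the spaces $V_j$ equal $V$, and the others are zero, then
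\begin{equation}\label{erasures}
\nu_G(\mathcal V)=u(X-b)^+.
\end{equation}

A \emph{$p$-erasure} is a random subspace that equals $V$ with probability $p$ and is zero otherwise.
The first lemma lets us replace subspaces by erasures one coordinate at a time, in the manner of Lindeberg.

\begin{lem}\label{replace}
Fix all arguments of $\nu_G$ but one, and let $\varphi(W)$ be the resulting function of the remaining subspace $W$.
For any list $\mathcal W=(W_1,\dots,W_t)$ and any $p\in[0,1]$,
$$
\frac1t\sum_{j=1}^t\varphi(W_j)\leqslant(1-p)\varphi(0)+p\,\varphi(V)+u\left(\frac{\mu(\mathcal W)}t-p\right)^+.
$$
\end{lem}

\begin{proof}
Take the kernel of \eqref{map} with $W=V$, and let $U$ be its projection onto the coordinate in question.
Then $\varphi(W)=\varphi(0)+\dim(U\cap W)$ for every $W$.
The left side is therefore at most $\varphi(0)+\mu(\mathcal W)\dim U/t$, whereas $(1-p)\varphi(0)+p\,\varphi(V)=\varphi(0)+p\dim U$.
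\end{proof}

Next we bound $\mu$ on a random sublist $\mathcal V_J=(V_j)_{j\in J}$.
The statement is akin to Karger's sampling theorem for matroids~\cite{Kar}, and the second half of the proof is Hoeffding's comparison of sampling with and without replacement~\cite{Hoe}.

\begin{lem}\label{sample}
Let $J$ be a uniformly random $t$-subset of $[n]$, and let $X$ be binomial with parameters $t$ and $p=\mu(\mathcal V)/n$.
For every integer $b\geqslant1$,
$$
\E(\mu(\mathcal V_J)-b)^+\leqslant u\,\E(X-b)^+.
$$
\end{lem}

\begin{proof}
For $\mathbf y\in\mathbb R^n$ define
$$
\psi(\mathbf y)=\Bigl(\max_{U\neq0}\sum_j y_j\frac{\dim(U\cap V_j)}{\dim U}-b\Bigr)^+.
$$
This function is convex.
Choose $j_1,\dots,j_t\in[n]$ uniformly and independently, and let $Y_j$ be the number of times that $j$ is chosen.
Take a $b\times t$ matrix $G$ in general position.
By \eqref{lower}, we have $\psi(\mathbf Y)\leqslant\nu_G(V_{j_1},\dots,V_{j_t})$.
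By Lemma~\ref{replace}, the expectation of the right side does not decrease when its arguments are replaced in turn by independent $p$-erasures.
Hence $\E\psi(\mathbf Y)\leqslant u\,\E(X-b)^+$, by \eqref{erasures}.

Now let $J$ be a uniformly random $t$-set containing $j_1,\dots,j_t$.
By symmetry, $J$ is uniform among all $t$-sets, and $\E(\mathbf Y\mid J)$ is the indicator vector $\mathbf 1_J$.
Jensen's inequality gives $\E\psi(\mathbf 1_J)\leqslant\E\psi(\mathbf Y)$.
\end{proof}

From here on $\pi$ is a uniformly random permutation of $[n]$, and we write $\mathcal V_\pi=(V_{\pi(1)},\dots,V_{\pi(n)})$.

\begin{lem}\label{vanish}
Let $G$ be a $k\times n$ matrix in general position.
Suppose that $\lambda\geqslant1$ and
$$
\mu(\mathcal V)+3\sqrt{2\lambda k}+\lambda(2+\ln n)\leqslant k.
$$
Then $\Pr(\nu_G(\mathcal V_\pi)>0)\leqslant2u^2ne^{-\lambda}$.
\end{lem}

\begin{proof}
By Bernstein's inequality, a sum $X$ of independent $\{0,1\}$-valued variables with mean $M$ satisfies
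\begin{equation}\label{bern}
\Pr\bigl(X>M+\sqrt{2\lambda M}+\lambda\bigr)\leqslant e^{-\lambda}.
\end{equation}
Write $\mu=\mu(\mathcal V)$.
For $t\in[n]$ put
$$
b_t=\bigl\lfloor t\mu/n+\sqrt{2\lambda t\mu/n}+\lambda\bigr\rfloor,\qquad p_t=\min(1,b_t/t).
$$
Let $W_t$ be a $p_t$-erasure, with $W_1,\dots,W_n,\pi$ independent, and set
$$
N_t=\nu_G(W_1,\dots,W_t,V_{\pi(t+1)},\dots,V_{\pi(n)})\qquad(0\leqslant t\leqslant n).
$$

Condition on $W_1,\dots,W_{t-1}$ and on $\pi(t+1),\dots,\pi(n)$.
This determines the set $J=\pi([t])$, and $\pi(t)$ is uniform on $J$.
Lemma~\ref{replace} gives
$$
\E N_{t-1}\leqslant\E N_t+u\,\E\bigl(\mu(\mathcal V_J)/t-p_t\bigr)^+.
$$
The last term is zero if $p_t=1$.
Otherwise, by Lemma~\ref{sample} and \eqref{bern}, it is at most $(u/t)\cdot ute^{-\lambda}$.
Thus $\E N_0\leqslant\E N_n+u^2ne^{-\lambda}$.

The number $X$ of indices $t$ with $W_t=V$ has mean
$$
M=\sum_tp_t\leqslant\mu+2\sqrt{2\lambda\mu}+\lambda(1+\ln n).
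$$
The hypothesis gives first $M\leqslant k$ and then $M+\sqrt{2\lambda M}+\lambda\leqslant k$.
So $\E N_n=u\,\E(X-k)^+\leqslant une^{-\lambda}$, by \eqref{erasures} and \eqref{bern}.
As $N_0=\nu_G(\mathcal V_\pi)$ is a non-negative integer, the lemma follows.
\end{proof}

For the rest of the section, fix integers $k\geqslant s\geqslant1$ and a real number $\lambda\geqslant1$ such that
\begin{equation}\label{param}
s\geqslant1+6\sqrt{\lambda k}+2\lambda(1+\ln k),
\end{equation}
and put $\ell=k-s$.
To deal with lists for which $\mu(\mathcal V)>\ell$, we use a filtration of Harder-Narasimhan type.

\begin{lem}\label{excess}
Let $G$ be a $k\times n$ matrix in general position, where $n\leqslant k^2$ and $u\leqslant k$.
Suppose that $\Delta\leqslant k$ and $h(U)\leqslant\ell\dim U+\Delta$ for every subspace $U$.
Then $\Pr(\nu_G(\mathcal V_\pi)>\Delta)\leqslant2k^4e^{-\lambda}$.
\end{lem}

\begin{proof}
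Build a chain $0=U_0\subset\dots\subset U_r=V$ by choosing $U_t\supsetneq U_{t-1}$ to maximise
$$
\mu_t=\frac{h(U_t)-h(U_{t-1})}{u_t},\qquad\text{where }u_t=\dim U_t-\dim U_{t-1}.
$$
Maximality gives $\mu_1\geqslant\dots\geqslant\mu_r$.
Hence, for some member $U$ of the chain,
\begin{equation}\label{hn}
\sum_t(\mu_t-\ell)^+u_t=h(U)-\ell\dim U\leqslant\Delta.
\end{equation}
Let $\mathcal V^t$ be the list of the images of the spaces $V_j\cap U_t$ in $U_t/U_{t-1}$.
If $U_{t-1}\subseteq U\subseteq U_t$, then the $j$-th image meets $U/U_{t-1}$ in dimension $\dim(U\cap V_j)-\dim(U_{t-1}\cap V_j)$.
It follows that $\mu(\mathcal V^t)=\mu_t$.
Filtering the kernel of \eqref{map} by the chain gives $\nu_G(\mathcal V_\pi)\leqslant\sum_t\nu_G(\mathcal V^t_\pi)$.

Fix $t$ and put $d_t=\lfloor(\mu_t-\ell)^+\rfloor$, so that $d_t\leqslant k$ by \eqref{hn}.
Append $d_t$ rows to $G$ to obtain a matrix $G'$ in general position with $k+d_t\leqslant2k$ rows.
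Since $(k+d_t)-\mu_t\geqslant s-1$, condition \eqref{param} allows us to apply Lemma~\ref{vanish} to $G'$ and $\mathcal V^t$.
Thus $\nu_{G'}(\mathcal V^t_\pi)=0$ except with probability at most $2u_t^2k^2e^{-\lambda}$.
The new rows impose $d_tu_t$ linear conditions, so in that event $\nu_G(\mathcal V^t_\pi)\leqslant d_tu_t$.
Sum over $t$, using \eqref{hn} and $\sum_tu_t^2\leqslant k^2$.
\end{proof}

We now return to codes over an arbitrary field $K$.
Let $C$ be an $[n,k]$ MDS code, and let $\mathcal S=(S_1,\dots,S_k)$ satisfy $|S_i|\leqslant\ell$ for all $i$.
Denote by $C(S)$ the space of codewords that vanish on $S$.
For $R\subseteq[k]$, with the convention $S_\emptyset=[n]$, put
$$
\rho_\pi(R)=\dim\sum_{i\in R}C(\pi S_i),\qquad
f(R)=\ell-|S_R|,\qquad
\hat f(R)=\min_{\mathcal P}\sum_{P\in\mathcal P}f(P).
$$
The minimum is over the partitions of $R$ into nonempty parts, and $\hat f(\emptyset)=0$.
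For orientation, $\hat f$ is the value that $\rho_\pi$ takes for a generic code of dimension $\ell$ (see~\cite{BGM}).
The next proposition is thus a version, for one randomly placed family of sets, of the lower relaxation of higher order MDS codes in~\cite{BDGZ}.

Call a nonempty set $R\subseteq[k]$ \emph{good} for $\pi$ if $\rho_\pi(R)\geqslant\hat f(R)+s$.

\begin{prop}\label{rank}
Each nonempty $R\subseteq[k]$ is good with probability at least $1-2k^4e^{-\lambda}$.
\end{prop}

\begin{proof}
Extending the field does not change $\rho_\pi$, so assume that $K$ is infinite.
Let $\Omega=\bigcup_{i\in R}S_i$.
If $|R|=1$ or $\Omega=\emptyset$, then $R$ is always good, so assume otherwise.
Put $V=K^R/\langle\mathbf 1\rangle$.
For $j\in\Omega$, let $E_j\subseteq K^R$ be the space of vectors supported on $\{i\in R:j\in S_i\}$, and let $V_j$ be its image in $V$.

Let $\mathbf g_1,\dots,\mathbf g_n$ be the columns of a generator matrix of $C$.
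By duality, $k-\rho_\pi(R)$ is the dimension of
$$
Y=\bigcap_{i\in R}\langle\mathbf g_{\pi(j)}:j\in S_i\rangle.
$$
For each $i\in R$, a vector $\mathbf y\in Y$ has a unique expansion $\sum_jc_{i,j}\mathbf g_{\pi(j)}$ with $c_{i,j}=0$ for $j\notin S_i$.
Let $v_j\in V_j$ be the class of $(c_{i,j})_{i\in R}$.
Then $\sum_jv_j\otimes\mathbf g_{\pi(j)}$ is the image of $\mathbf 1\otimes\mathbf y$, which is zero.
If all the $v_j$ vanish, then $c_{i,j}$ does not depend on $i$, and so $\mathbf y\in\langle\mathbf g_{\pi(j)}:j\in S_R\rangle$.
Therefore
\begin{equation}\label{dual}
k-\rho_\pi(R)\leqslant|S_R|+\nu,
\end{equation}
where $\nu$ is the nullity of the map $(v_j)\mapsto\sum_jv_j\otimes\mathbf g_{\pi(j)}$ on $\bigoplus_{j\in\Omega}V_j$.

Put $\Delta=\ell-|S_R|-\hat f(R)$, and note that $\Delta\leqslant k$.
We check the hypothesis of Lemma~\ref{excess} by a partition argument that is also used in~\cite{CZ2}.
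Let $U\subseteq V$ have dimension $d$, and let $\widetilde U\subseteq K^R$ be its preimage.
The coordinate functionals $\varepsilon_i$ are nonzero on $\widetilde U$, since $\mathbf 1\in\widetilde U$.
Choose a basis $\varepsilon_{i_0},\dots,\varepsilon_{i_d}$ of $\widetilde U^*$ from among them.
Place $i$ in the part $P_t$, where $t$ is least such that $\varepsilon_i\in\langle\varepsilon_{i_0},\dots,\varepsilon_{i_t}\rangle$.
Then $P_0,\dots,P_d$ partition $R$, and functionals taken from different parts are linearly independent.
Hence
$$
\dim(\widetilde U\cap E_j)\leqslant|\{t:j\in S_{P_t}\}|.
$$
The space $U\cap V_j$ is the image of $\widetilde U\cap E_j$, and its dimension is smaller by one when $j\in S_R$.
Summing over $j$ gives
$$
h(U)\leqslant\sum_{t=0}^d|S_{P_t}|-|S_R|\leqslant(d+1)\ell-\hat f(R)-|S_R|=\ell d+\Delta.
$$

Finally, condition on the set $\pi\Omega$.
Its at most $k^2$ columns are in general position, and the spaces $V_j$ are assigned to them by a uniformly random bijection.
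By Lemma~\ref{excess}, we have $\nu\leqslant\Delta$ with probability at least $1-2k^4e^{-\lambda}$.
In that event \eqref{dual} says that $R$ is good.
\end{proof}

\section{Main result and application}\label{sec:main}

In this section we pass from ranks to generator matrices, keeping the notation of Proposition~\ref{rank}.
Rado's theorem~\cite{Rado} says that subspaces $C_1,\dots,C_k$ have linearly independent representatives if and only if $\dim\sum_{i\in I}C_i\geqslant|I|$ for all $I$.
So $C$ realises $\pi\mathcal S=(\pi S_1,\dots,\pi S_k)$ exactly when
\begin{equation}\label{rado}
\rho_\pi(I)\geqslant|I|\qquad\text{for all }I\subseteq[k].
\end{equation}
There are too many sets $I$ for a union bound.
We will show that far fewer sets need to be good.

The function $f$ is submodular, so its Dilworth truncation $\hat f$ is submodular~\cite[Chapter~48]{Sch}.
Also $\hat f$ is non-decreasing, because $f$ is non-negative and non-decreasing on nonempty sets.
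We abbreviate $Q\cup\{i\}$ to $Q+i$, and $\sum_{i\in A}x_i$ to $x(A)$.

We need two standard facts about polymatroids, due to Edmonds (see~\cite[Chapter~44]{Sch}).
Let $\psi$ be a non-decreasing submodular function on the subsets of $T$, with $\psi(\emptyset)=0$.
A \emph{base} of $\psi$ is a vector $x\geqslant0$ with $x(A)\leqslant\psi(A)$ for all $A\subseteq T$ and $x(T)=\psi(T)$.
Each ordering of $T$ has a \emph{greedy vector}, given by $x_i=\psi(A_i+i)-\psi(A_i)$, where $A_i$ is the set of predecessors of $i$.
\begin{enumerate}[label=(P\arabic*)]
\item Some base $x$ satisfies $\sum_{i\in T}\min(x_i,1)=\min_{A\subseteq T}(\psi(A)+|T\setminus A|)$.
\item Every base is a convex combination of greedy vectors. By Carath\'eodory's theorem, $|T|+1$ of them suffice.
\end{enumerate}

\begin{lem}\label{marginal}
Suppose that $i\notin Q$ and $\hat f(Q+i)-\hat f(Q)<f(\{i\})$.
There is a nonempty set $R\subseteq Q$, not depending on $\pi$, such that
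$$
\rho_\pi(Q+i)-\rho_\pi(Q)\leqslant\hat f(Q+i)-\hat f(Q)
$$
whenever $R$ is good for $\pi$.
\end{lem}

\begin{proof}
Take a partition attaining $\hat f(Q+i)$, and let $R+i$ be its part containing $i$, where $R\subseteq Q$.
Replacing this part by an optimal partition of $R$ gives a partition of $Q$, so
$$
f(R+i)-\hat f(R)\leqslant\hat f(Q+i)-\hat f(Q).
$$
By the hypothesis, $R\neq\emptyset$.
We always have $\rho_\pi(R+i)\leqslant k-|S_{R+i}|=f(R+i)+s$.
If $R$ is good, then the submodularity of $\rho_\pi$ yields
$$
\rho_\pi(Q+i)-\rho_\pi(Q)\leqslant\rho_\pi(R+i)-\rho_\pi(R)\leqslant f(R+i)-\hat f(R).\qedhere
$$
\end{proof}

In the next proof each $I$ is enclosed in a set that is determined by a small part of $I$.
This device goes back to Kleitman and Winston~\cite{KW}.

\begin{lem}\label{container}
Suppose that $2s\leqslant k$ and that $\mathcal S$ satisfies the MDS condition with slack $2s$.
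There is a family $\mathcal R$ of at most $k^{k/s+2}$ nonempty subsets of $[k]$, not depending on $\pi$, such that \eqref{rado} holds whenever all members of $\mathcal R$ are good for $\pi$.
\end{lem}

\begin{proof}
For nonempty $P$ we have $f(P)\geqslant|P|+s$ if $S_P\neq\emptyset$, and $f(P)=k-s$ otherwise.
Hence
\begin{equation}\label{slack}
f(\{i\})\geqslant s\quad\text{for all }i,\qquad\hat f(I)\geqslant|I|-s\quad\text{for all }I.
\end{equation}
Call a nonempty set $B$ a \emph{seed} if $\hat f(B)=\sum_{i\in B}f(\{i\})$.
Since $\hat f(B)\leqslant k$, a seed has at most $k/s$ elements, so there are at most $k^{k/s}$ seeds.
For a seed $B$ put
$$
T=\{i\notin B:\hat f(B+i)-\hat f(B)<f(\{i\})\},\qquad\overline B=B\cup T.
$$
Singletons are seeds.
If $I$ is nonempty and $B$ is a maximal seed inside $I$, then $B\subseteq I\subseteq\overline B$.
It is therefore enough to find, for each seed $B$, at most $k^2$ sets whose goodness gives $\rho_\pi(I)\geqslant|I|$ for all $I$ between $B$ and $\overline B$.

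Apply (P1) to $\psi(A)=\hat f(B\cup A)-\hat f(B)$ on $T$.
By \eqref{slack}, we obtain a base $x$ with $\sum_{i\in T}\min(x_i,1)\geqslant|\overline B|-s-\hat f(B)$.
Consequently
\begin{equation}\label{base}
x(I\setminus B)\geqslant|I|-s-\hat f(B)\qquad\text{whenever }B\subseteq I\subseteq\overline B.
\end{equation}
By (P2), $x$ is a convex combination of the greedy vectors of at most $k$ orderings of $T$.
For each of these orderings and each $i\in T$, let $Q_i$ consist of $B$ and the predecessors of $i$.
As $\hat f$ is submodular, Lemma~\ref{marginal} applies to $Q_i$ and $i$.
Put the set $R$ that it supplies into $\mathcal R$, and put $\overline B$ into $\mathcal R$ as well.
This uses at most $k(k-1)+1\leqslant k^2$ sets.

Suppose that these sets are good, and let $B\subseteq I\subseteq\overline B$.
Fix one of the orderings, with greedy vector $x'$, and add the elements of $\overline B\setminus I$ to $I$ in that order.
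When $i$ is added, the current set contains $Q_i$, so $\rho_\pi$ grows by at most $\rho_\pi(Q_i+i)-\rho_\pi(Q_i)\leqslant x'_i$.
Averaging over the orderings gives $\rho_\pi(\overline B)-\rho_\pi(I)\leqslant x(\overline B\setminus I)$.
Since $\overline B$ is good and $x$ is a base,
$$
\rho_\pi(I)\geqslant\hat f(\overline B)+s-x(\overline B\setminus I)=\hat f(B)+s+x(I\setminus B),
$$
and this is at least $|I|$ by \eqref{base}.
\end{proof}

Our first main result follows by choosing the parameters.
For $k\geqslant2$, put
$$
\sigma(k)=2\bigl\lceil10\,k^{2/3}(\ln k)^{1/3}\bigr\rceil.
$$

\begin{theorem}\label{main1}
Let $2\leqslant k\leqslant n$, and let $C$ be any $[n,k]$ MDS code over any field.
Suppose that $\mathcal S=(S_1,\dots,S_k)$ satisfies the MDS condition with slack $\sigma(k)$.
Then $C$ realises $\pi\mathcal S$ for at least a proportion $1-1/k$ of the permutations $\pi$ of $[n]$.

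In particular, for every prime power $q\geqslant n-1$, some $[n,k]$ MDS code over $\F_q$ has a generator matrix whose $i$-th row vanishes on $S_i$ for each $i$.
\end{theorem}

\begin{proof}
Let $s=\sigma(k)/2$.
If $2s>k$, then every $S_i$ is empty and there is nothing to prove.
So let $2s\leqslant k$, and take $\lambda=5(k/s)\ln k$.
Then $\lambda\geqslant(k/s+8)\ln k\geqslant1$.

From $s^3\geqslant1000k^2\ln k$ we get $1\leqslant s/10$ and $6\sqrt{\lambda k}\leqslant6s/\sqrt{200}<s/2$.
Moreover
$$
\frac{2\lambda(1+\ln k)}s\leqslant\frac{(\ln k)^{1/3}(1+\ln k)}{10\,k^{1/3}}<\frac3{10}.
$$
Thus \eqref{param} holds.
By Proposition~\ref{rank} and Lemma~\ref{container}, condition \eqref{rado} fails with probability at most
$$
k^{k/s+2}\cdot2k^4e^{-\lambda}\leqslant2/k^2\leqslant1/k.
$$
For the last assertion, start from a (possibly extended) Reed-Solomon code and permute its coordinates.
\end{proof}

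For $4\leqslant k\leqslant n-4$, the MDS conjecture asserts that no $[n,k]$ MDS code exists at all when $q<n-1$.
For prime $q$ this is a theorem of Ball~\cite{Ball}.
With our constants, Theorem~\ref{main1} has content once $k$ exceeds roughly $10^5$.

\begin{exa}
Let $n=3k$, and let $S_1,\dots,S_k$ be independent random sets of size $k-\sigma(k)-1$.
With probability tending to $1$, any two of them share at most $2k/5$ points, and each point lies in at most $2k/5$ of them.
For large $k$ the MDS condition then holds with slack $\sigma(k)$.
So we obtain MDS matrices over every $\F_q$ with $q\geqslant n-1$ whose rows have $k-o(k)$ prescribed zeros, out of a possible $k-1$.
Theorem~\ref{gmmds} requires $q\geqslant4n/3-1$ here.
\end{exa}

\begin{exa}\label{hexa}
The slack cannot simply be omitted from the first assertion of Theorem~\ref{main1}.
The system $(\{1,2\},\{3,4\},\{5,6\})$ satisfies the MDS condition.
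Let $C$ be the $[6,3]$ MDS code over $\F_4$ whose columns form a hyperoval in the projective plane.
Every line meets the hyperoval in $0$ or $2$ points.
Split the six points into three pairs.
The lines through the first two pairs meet off the hyperoval, and the line joining their intersection to the fifth point must contain the sixth.
The three lines are concurrent, so the corresponding codewords are dependent for every ordering of the coordinates.
\end{exa}

As an application, consider an arbitrary set system $\mathcal S=(S_1,\dots,S_k)$, and put
$$
L=\max_{\emptyset\neq I\subseteq[k]}\bigl(|I|+|S_I|\bigr)\geqslant k.
$$
The Singleton bound, applied to the rows in $I$, shows that a $k$-dimensional code realising $\mathcal S$ has distance at most $n-L+1$.
So assume that $L\leqslant n$.
Yildiz and Hassibi~\cite{YH} attain this distance when $q\geqslant n+L-1$.
Let $L^*$ be the least integer greater than $1$ with $L^*-\sigma(L^*)\geqslant L$.
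Then $L^*=L+O(n^{2/3}(\ln n)^{1/3})$.

\begin{cor}\label{anycode}
Suppose that $L^*\leqslant n$.
Let $C\subseteq K^n$ be a linear code with a generator matrix in which any $L^*$ columns are linearly independent.
Then $C$ realises $\pi\mathcal S$ for some $\pi$.
\end{cor}

\begin{proof}
Pass to an infinite extension of $K$.
Multiplying the generator matrix on the left by a general matrix with $L^*$ rows gives an $[n,L^*]$ MDS subcode.
Append $L^*-k$ empty sets to $\mathcal S$.
The resulting system has slack $\sigma(L^*)$, so Theorem~\ref{main1} provides a permutation for which the subcode satisfies \eqref{rado}.
Then $C$ satisfies \eqref{rado} over the extension, and hence over $K$.
Apply Rado's theorem over $K$.
\end{proof}

\begin{cor}\label{ag}
Suppose that some smooth, projective, absolutely irreducible curve of genus $\gamma$ over $\F_q$ has at least $n$ rational points, and that $L^*+2\gamma\leqslant n$.
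Then $\mathcal S$ is realised by a $k$-dimensional code in $\F_q^n$ of distance at least $n-L^*+1-2\gamma$.
\end{cor}

\begin{proof}
Choose $n$ rational points and a divisor of degree $L^*+2\gamma-1$ whose support avoids them.
The associated evaluation code has distance at least $n-L^*+1-2\gamma$.
By the Riemann-Roch theorem, any $L^*$ of the points impose independent conditions on it.
Now apply Corollary~\ref{anycode} and take the span of the $k$ words obtained.
\end{proof}

With $\gamma=0$, the distance is within $O(n^{2/3}(\ln n)^{1/3})$ of the optimum for every $q\geqslant n-1$.
For a fixed square $q$, the curves of Garcia and Stichtenoth~\cite{GSt} give, for infinitely many $n$, a loss of at most $2n/(\sqrt q-1)+o(n)$.
A loss of $\varepsilon n$ therefore needs only a field of size $O(\varepsilon^{-2})$, whatever the support constraint.

\section{A strengthening of the GM-MDS theorem}\label{sec:conj}

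In this section we turn to systems with no slack.
Theorem~\ref{main1} and the results of \cite{GS,CZ,HHYD} suggest the following.

\begin{conj}\label{conj}
There is an absolute constant $c$ such that Theorem~\ref{gmmds} holds for all prime powers $q\geqslant n+c$.
\end{conj}

To study systems with few distinct sets, we list each set once and record its multiplicity as a weight.

\begin{dfn}[Exact system]
Let $S_1,\dots,S_m$ be subsets of a finite set $J$.
Let $\kappa_1,\dots,\kappa_m$ be non-negative integers, called weights, with sum $k$.
The system is \emph{feasible} if $\kappa(I)+|S_I|\leqslant k$ for all nonempty $I\subseteq[m]$.
It is \emph{exact} if also $|S_i|=k-\kappa_i$ for every $i$.
\end{dfn}

The next lemma is the generalised Hall theorem of \cite{DSY,BGM}; we include its short proof.

\begin{lem}\label{saturate}
A feasible system on $[n]$ with $k\leqslant n$ can be made exact, with the same weights, by enlarging its sets within $[n]$.
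\end{lem}

\begin{proof}
Call a nonempty set $I$ \emph{tight} if $\kappa(I)+|S_I|=k$.
The set $[m]$ is tight.
By supermodularity, the tight sets containing a given $i$ are closed under intersection.
Suppose that $|S_i|<k-\kappa_i$, and let $I$ be the smallest tight set containing $i$.
Then $I'=I\setminus\{i\}$ is nonempty, and
$$
|S_i\cup S_{I'}|=|S_i|+|S_{I'}|-|S_I|<(k-\kappa_i)+(k-\kappa(I'))-(k-\kappa(I))=k.
$$
So some $j\in[n]$ lies outside $S_i\cup S_{I'}$.
Adding $j$ to $S_i$ does not enlarge the intersection over any tight set, and so preserves feasibility.
Repeat until the system is exact.
\end{proof}

We use the GM-MDS theorem in the following form.
It is the case of $\{0,1\}$-vectors in \cite[Theorem~1.7]{Lov}, applied to the sets of positive weight.

\begin{theorem}[See Theorem 1.7 in {\cite{Lov}}]\label{lovett}
For an exact system on $J$, the $k$ polynomials
$$
x^d\prod_{j\in S_i}(x-y_j)\qquad(i\in[m],\ 0\leqslant d<\kappa_i)
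$$
are linearly independent over the rational function field $\F_q(y_j:j\in J)$.
\end{theorem}

Call distinct elements $(a_j)_{j\in J}$ of $\F_q$ a \emph{solution} of an exact system if these polynomials remain independent at $y_j=a_j$.
Equivalently, there is no nonzero tuple $(f_1,\dots,f_m)$ of polynomials of degree less than $k$ such that $\sum_if_i=0$ and $f_i(a_j)=0$ for all $j\in S_i$.

\section{The special case of Conjecture~\ref{conj} with few distinct sets}\label{sec:few}

In this section we establish Conjecture~\ref{conj} for systems with a bounded number of distinct sets.
The evaluation points may be taken from any large enough subset of the field.

\begin{theorem}\label{main2}
Suppose that $\mathcal S=(S_1,\dots,S_k)$ satisfies the MDS condition and has at most $m$ distinct sets.
Let $A\subseteq\F_q$ with $|A|\geqslant n+m^{9m^2}$.
Then $\mathcal S$ is realised by an $[n,k]$ Reed-Solomon code whose evaluation points lie in $A$.
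\end{theorem}

We cut the system into exact pieces of bounded size and solve them one after another.
The determinant that governs a new piece may have degree of order $k$ in each new point, so counting roots is not enough.
However, it depends on the earlier points only through matrices of bounded size, and this will suffice.
We may assume that $m\geqslant2$, since otherwise all the sets are empty.
Put $t_m=(2m^2+1)^{m^2}$.

The first lemma uses the Steinitz lemma in the form of~\cite{GrS}: vectors of norm at most $1$ in a $d$-dimensional normed space that sum to zero can be ordered so that all partial sums have norm at most $d$.
Using it to find short zero sums is a known technique in integer programming (see~\cite{EW}).

\begin{lem}\label{pieces}
Let $S_1,\dots,S_m$ be an exact system on $[n]$.
Then $[n]$ can be partitioned into sets $J$ of size at most $t_m$ such that each system $S_1\cap J,\dots,S_m\cap J$ is exact, and the weights of these systems add up to the original weights.
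\end{lem}

\begin{proof}
Fix $a\in[m]$.
For nonempty $I\subseteq[m]\setminus\{a\}$ we have
$$
\Bigl|\bigcup_{i\in I}(S_a\setminus S_i)\Bigr|=|S_a|-|S_{I+a}|\geqslant\kappa(I).
$$
By Hall's theorem there are disjoint sets $B_{a,i}\subseteq S_a\setminus S_i$ with $|B_{a,i}|=\kappa_i$, for $i\neq a$.
They partition $S_a$, because $|S_a|=k-\kappa_a$.

Call $J\subseteq[n]$ \emph{balanced} if, for each $i$, the number $\kappa_i'=|B_{a,i}\cap J|$ is the same for all $a\neq i$.
Put $k'=\sum_i\kappa'_i$, so that $|S_a\cap J|=k'-\kappa'_a$.
If $a\in I$, then $S_I\subseteq\bigcup_{i\notin I}B_{a,i}$, which gives $|S_I\cap J|\leqslant k'-\kappa'(I)$.
So a balanced set carries an exact system with weights $\kappa'_i$, and these weights add over disjoint unions.

For each $i$ fix $a(i)\neq i$.
Give each $j\in[n]$ the vector with coordinates $\mathbf 1_{B_{a,i}}(j)-\mathbf 1_{B_{a(i),i}}(j)$, indexed by the pairs $a\neq i$.
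A set is balanced exactly when its vectors sum to zero.
By the Steinitz lemma for the maximum norm, a balanced set can be ordered so that its partial sums take at most $t_m$ values.
If the set has more than $t_m$ elements, then two of the partial sums of lengths $0,\dots,t_m$ agree.
It therefore has a nonempty balanced subset of size at most $t_m$, whose complement in it is again balanced.
Apply this repeatedly, starting from $[n]$.
\end{proof}

\begin{exa}
Let $S_1,S_2,S_3$ be disjoint sets of size $2b$, each of weight $b$.
This system splits into $b$ copies of the system in Example~\ref{hexa}.
\end{exa}

The next lemma takes the place of root counting.
Note that the vectors $\mathbf w_z$ may depend on $z$ in an arbitrary way.

\begin{lem}\label{select}
Let $\Theta(y_1,\mathbf w_1;\dots;y_t,\mathbf w_t)$ be a polynomial over $K$ that is a linear form in each vector $\mathbf w_j$ of $r$ variables and has degree less than $d$ in each $y_j$.
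Suppose that, for some integer $E\geqslant0$, there is a polynomial identity
\begin{equation}\label{affine}
\Theta(\alpha y_1+\beta,\mathbf w_1;\dots;\alpha y_t+\beta,\mathbf w_t)=\alpha^E\,\Theta(y_1,\mathbf w_1;\dots;y_t,\mathbf w_t).
\end{equation}
Let $Z\subseteq K$ be finite with $|Z|\geqslant(t+1)dr$.
For each $z\in Z$ let $\mathbf w_z\in K^r$ be such that $\Theta(y_1,\mathbf w_z;\dots;y_t,\mathbf w_z)$ is a nonzero polynomial.
Then $\Theta(z_1,\mathbf w_{z_1};\dots;z_t,\mathbf w_{z_t})\neq0$ for some distinct $z_1,\dots,z_t\in Z$.
\end{lem}

\begin{proof}
Suppose not.
Put $\xi(y,\mathbf w)=(\mathbf w,y\mathbf w,\dots,y^{d-1}\mathbf w)$ and $\xi_z=\xi(z,\mathbf w_z)$.
There is a multilinear form $\Lambda$ on $(K^{dr})^t$ with
$$
\Theta(y_1,\mathbf w_1;\dots;y_t,\mathbf w_t)=\Lambda\bigl(\xi(y_1,\mathbf w_1),\dots,\xi(y_t,\mathbf w_t)\bigr).
$$
As long as deleting some $t$ or fewer elements of $Z$ shrinks the span of the vectors $\xi_z$, delete them.
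This happens at most $dr$ times, so a set $Z'$ of size at least $dr$ remains.
Let $W$ be the span of $\{\xi_z:z\in Z'\}$.

We claim that $\Lambda(v_1,\dots,v_j,\xi_{z_{j+1}},\dots,\xi_{z_t})=0$ for all $v_1,\dots,v_j\in W$ and all distinct $z_{j+1},\dots,z_t\in Z'$.
For $j=0$ this is our supposition.
The step from $j-1$ to $j$ holds because the vectors $\xi_z$ with $z\in Z'\setminus\{z_{j+1},\dots,z_t\}$ still span $W$.
Thus $\Lambda$ vanishes on $W^t$.

Identify the linear forms on $K^{dr}$ with the row vectors in $K[y]^r$ of degree less than $d$.
Let $N(y)$ be a matrix whose rows form a basis of the annihilator of $W$.
Then $N(z)\mathbf w_z=0$ for all $z\in Z'$.
Let $\delta(y)$ be a nonzero minor of $N(y)$ of the largest possible order, or $\delta=1$ if $N$ has no rows.
Its degree is less than $dr$, so $\delta(z)\neq0$ for some $z\in Z'$.

We next find $\mathbf w(y)\in K[y]^r$ with $N(y)\mathbf w(y)=0$ and $\mathbf w(z)=\mathbf w_z$.
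In the positions outside the columns of the minor, take the coordinates of $\delta(y)\delta(z)^{-1}\mathbf w_z$.
Solve for the other coordinates from the rows of the minor; by Cramer's rule they are polynomials.
Those rows span all the rows of $N(y)$ over $K(y)$, so $N(y)\mathbf w(y)=0$.
At $y=z$ the solution is unique, so $\mathbf w(z)=\mathbf w_z$.

All coefficients of the vector polynomial $\xi(y,\mathbf w(y))$ lie in $W$.
Hence $\Theta(y_1,\mathbf w(y_1);\dots;y_t,\mathbf w(y_t))$ is the zero polynomial.
Substitute $\alpha y_j+z$ for $y_j$, use \eqref{affine}, and cancel $\alpha^E$ to obtain
$$
\Theta\bigl(y_1,\mathbf w(\alpha y_1+z);\dots;y_t,\mathbf w(\alpha y_t+z)\bigr)=0.
$$
Setting $\alpha=0$ contradicts the hypothesis on $\mathbf w_z$.
\end{proof}

\begin{lem}\label{extend}
Let $J_0$ and $J_1$ be disjoint sets on each of which $S_1,\dots,S_m$ restricts to an exact system, and suppose that $|J_1|\leqslant t_m$.
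Let $(a_j)_{j\in J_0}$ be a solution on $J_0$, and let $Z$ be a set of at least $m^{9m^2}$ other elements of $\F_q$.
Then the solution extends, using points of $Z$, to a solution on $J_0\cup J_1$ for the sum of the two weight vectors.
\end{lem}

\begin{proof}
Let $k_0$ and $k_1$ be the total weights on $J_0$ and $J_1$.
If $k_1=0$, then no $S_i$ meets $J_1$ and any distinct points will do.
So let $k_1\geqslant1$, and write $J_1=[t]$.
Put $p_i=\prod_{j\in S_i\cap J_0}(x-a_j)$, and define
$$
H=\Bigl\{\mathbf v\in\F_q^m:\sum_iv_i=0\Bigr\},\qquad
M=\Bigl\{\mathbf f\in\F_q[x]^m:\sum_if_i=0,\ p_i\mid f_i\text{ for all }i\Bigr\}.
$$
By hypothesis, $M$ has no nonzero element of degree less than $k_0$.
Its elements of degree at most $k_0$ form a space of dimension at least
$$
\sum_i(k_0+1-\deg p_i)-(k_0+1)=m-1.
$$
Taking the coefficient of $x^{k_0}$ therefore maps this space bijectively onto $H$.
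Let $\Phi(x)$ be an $m\times(m-1)$ matrix whose columns are a basis of the space.
By cancelling leading terms, we can write every $\mathbf f\in M$ as $\Phi\mathbf h$, where $\mathbf h\in\F_q[x]^{m-1}$ and $\deg\mathbf h\leqslant\deg\mathbf f-k_0$.
Since $p_1\cdots p_m\mathbf v\in M$ for all $\mathbf v\in H$, the matrix $\Phi(z)$ has column space $H$ for every $z\in Z$.

Let $F_1,\dots,F_t$ be $m\times(m-1)$ matrices of variables, and consider the equations
\begin{equation}\label{system}
\bigl(F_j\mathbf h(y_j)\bigr)_i=0\qquad(i\in[m],\ j\in S_i\cap J_1)
\end{equation}
in the coefficients of a vector $\mathbf h$ of $m-1$ polynomials of degree less than $k_1$.
There are $(m-1)k_1$ unknowns and, by exactness, equally many equations.
Let $\Theta(y_1,F_1;\dots;y_t,F_t)$ be the determinant.
By the previous paragraph, distinct points $z_1,\dots,z_t\in Z$ extend our solution provided that
$$
\Theta(z_1,\Phi(z_1);\dots;z_t,\Phi(z_t))\neq0.
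$$

We verify the hypotheses of Lemma~\ref{select}.
The substitution $\mathbf h(x)\mapsto\mathbf h(\alpha x+\beta)$ has determinant $\alpha^E$ with $E=(m-1)\binom{k_1}2$, which gives \eqref{affine}.
Feasibility for $I=[m]$ shows that each $j$ occurs in at most $m-1$ equations.
Hence $k_1\leqslant t$, and $\Theta$ has degree less than $d=mt$ in each $y_j$.
It has degree at most $m-1$ in the entries of each $F_j$, so we may regard it as a linear form in the vector $\mathbf w_j$ of all monomials of degree at most $m-1$ in those entries.
There are $r\leqslant m^{2m}$ such monomials, and \eqref{affine} holds coefficient by coefficient.
Let $\mathbf w_z$ be the vector of these monomials evaluated at $\Phi(z)$.

Suppose that $\Theta(y_1,\Phi(z);\dots;y_t,\Phi(z))$ is the zero polynomial for some $z\in Z$.
Then \eqref{system}, with every $F_j=\Phi(z)$, has a nonzero solution $\mathbf h$ over $\F_q(y_1,\dots,y_t)$.
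The vector $\mathbf f=\Phi(z)\mathbf h$ is nonzero and has degree less than $k_1$.
It satisfies $\sum_if_i=0$, and $f_i(y_j)=0$ for $j\in S_i\cap J_1$.
This contradicts Theorem~\ref{lovett} for the system on $J_1$.

Finally, for $m\geqslant2$ we have
$$
(t+1)dr\leqslant2t_m^2m^{2m+1}\leqslant9^{m^2}m^{4m^2+2m+2}\leqslant m^{9m^2}.
$$
So Lemma~\ref{select} supplies the required points.
\end{proof}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem~\ref{main2}]
We may assume that $\mathcal S$ has exactly $m$ distinct sets.
Weight each by its multiplicity.
The MDS condition makes this system feasible, and by Lemma~\ref{saturate} we may assume that it is exact.
Partition $[n]$ as in Lemma~\ref{pieces}.
Starting from the empty solution, add the pieces one at a time by Lemma~\ref{extend}.
This is possible because at least $m^{9m^2}$ points of $A$ are unused at every stage.

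We obtain distinct $a_1,\dots,a_n\in A$ for which the polynomials $x^d\prod_{j\in S_i}(x-a_j)$, with $0\leqslant d<\kappa_i$, form a basis of the polynomials of degree less than $k$.
Their values at $a_1,\dots,a_n$ are the rows of the required generator matrix.
\end{proof}

We finish with the networks of~\cite{HHYD}.
There, $m$ sources with rates $r_1,\dots,r_m$ reach a destination through $n$ relays, of which $z$ may be corrupted.
Let $S_i$ be the set of relays not joined to source $i$, and put $k=n-2z$.
The capacity region is given by $r(I)+|S_I|\leqslant k$ for all nonempty $I\subseteq[m]$.
For integer rates in this region, take $r_i$ copies of each $S_i$ together with $k-r([m])$ empty sets, and apply Theorem~\ref{main2}.

\begin{cor}
Every integer rate vector in the capacity region of a simple multiple access network with $m$ sources and $n$ relays is achieved by a subcode of a Reed-Solomon code over $\F_q$, for every prime power $q\geqslant n+(m+1)^{9(m+1)^2}$.
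\end{cor}

\end{document}
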